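\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ri}{\mathrm i}
\newcommand{\re}{\mathrm e}
\newcommand{\de}{\,\mathrm d}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\El}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\jp}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{Nonlinear dynamics of periodic waves with a conservation law under nonlocalized perturbations and unbounded modulations}
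\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study periodic traveling waves of semilinear parabolic systems with one conservation law, such as the Kuramoto--Sivashinsky equation. Their modulations obey a $2\times2$ Whitham system, which has neither a maximum principle nor a Cole--Hopf transform. Assuming that the wave is diffusively spectrally stable and that this system is strictly hyperbolic and genuinely nonlinear, we prove modulational stability without any localization. Every perturbation of size $E_0$ in $L^\infty$, superposed on any phase modulation of slope $E_0$, remains of size $O(E_0)$ for a time $\exp(E_0^{-c})$. If the averages of the initial mass and wavenumber perturbations over long intervals tend to zero, even at a logarithmic rate, then the solution is global and converges to a modulated wave. If phase and mass grow like $|x|^\alpha$ with $0<\alpha<1$, then it converges at rate $t^{-(1-\alpha)/(2-\alpha)}$. The proof rests on a one-sided estimate obtained from a two-point entropy functional, and on the fact that the dissipation of one characteristic family cannot concentrate along the other.
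\end{abstract}

\section{Introduction}

We consider periodic traveling waves of the parabolic system
\begin{equation}\label{PDE}
\partial_t u=D\partial_x^{2p}u+\sum_{j=0}^{2p-1}\partial_x^jf_j(u),\qquad x\in\R,\ t\ge0,\ u\in\R^n,
\end{equation}
where $p\ge1$, the matrix $(-1)^{p+1}(D+D^\top)$ is positive definite, and the $f_j$ are smooth. We assume that $\ell\cdot f_0\equiv0$ for some $\ell\in\R^n\setminus\{0\}$, so that the \emph{mass density} $\ell\cdot u$ is conserved. This class contains reaction-diffusion-advection systems with a conserved quantity, as well as the generalized Kuramoto--Sivashinsky equation
\begin{equation}\label{KS}
\partial_tu+u_{xxxx}+\mathsf bu_{xxx}+u_{xx}+uu_x=0,\qquad \mathsf b\in\R .
\end{equation}
Given a periodic wave $\phi_0$, we ask whether initial data close in $L^\infty(\R)$ to a \emph{modulated wave} $\phi_0(x+\gamma_0(x))$ stay close to a modulated wave.

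For localized data the answer is known. Diffusive spectral stability implies nonlinear stability for \eqref{KS} \cite{BJNRZ}, for viscous roll waves \cite{JZN}, and for viscous conservation laws \cite{JNRZ}; see \cite{RW} for planar patterns. The one-dimensional results require the perturbation and $\gamma_0'$ to be integrable, and decay is drawn from this localization.

In the absence of conservation laws, localization can be dispensed with. Wave trains of reaction-diffusion systems are stable against bounded perturbations \cite{HdRS,dR}, and Alexopoulos and de Rijk \cite{AdR} have extended this to large bounded phase modulations. There the only slow variable is the phase. It solves a perturbed viscous Hamilton--Jacobi equation \cite{DSSS}, and the Cole--Hopf transform removes the critical nonlinearity. A conservation law adds a second slow variable and turns the modulation equation into a system. The extension of the $L^\infty$-theory to this case is posed as an open problem in \cite[Section~7.1]{AdR}, and unbounded phases are raised in \cite[Section~7.3]{AdR}. The only results for nonlocalized perturbations with a conservation law that we know of are those of \cite{HdRS} on a Ginzburg--Landau model, in which both characteristic speeds vanish.

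We treat the case of two distinct, genuinely nonlinear characteristic speeds, and we allow the phase and the accumulated mass to be unbounded. This changes the nature of the problem. For bounded phases, diffusion dominates and the nonlinearity is at worst marginal. For growing phases, the nonlinearity dominates at large scales and shocks form in both families, so the solution is not a perturbation of the linear flow.

The inviscid counterpart of our problem is the theory of Glimm and Lax \cite{GL,BCM} for small bounded solutions of two conservation laws. It is based on total variation estimates. Viscous versions of such estimates require special viscosity matrices or special fluxes \cite{BB,HJ}, whereas the effective viscosity of a periodic wave is a general, nonlocal operator. Our proof does not use them.

\subsection{Statement of main result}

We start with the existence hypothesis.
\begin{itemize}
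\item[(H1)] System \eqref{PDE} has a smooth, nonconstant, periodic traveling wave.
\end{itemize}
A change of frame and a rescaling preserve the form of \eqref{PDE}. So we take the wave to be a stationary $1$-periodic solution $\phi_0$, and we set $m_0=\int_0^1\ell\cdot\phi_0$. Let
$$\El v=D\partial_x^{2p}v+\sum_j\partial_x^j\big(f_j'(\phi_0)v\big),\qquad \El_\xi=\re^{-\ri\xi x}\El\,\re^{\ri\xi x},\quad \xi\in[-\pi,\pi],$$
where the Bloch operators $\El_\xi$ act on $L^2_{\rm per}(0,1)$. We assume diffusive spectral stability as in \cite{BJNRZ,JNRZ}:
\begin{itemize}
\item[(D1)] $\sigma(\El_\xi)\subset\{\operatorname{Re}\lambda<0\}\cup\{0\}$ for all $\xi$;
\item[(D2)] $\operatorname{Re}\sigma(\El_\xi)\le-\theta\xi^2$ for all $\xi$ and some $\theta>0$;
\item[(D3)] $0$ is an eigenvalue of $\El_0$ of algebraic multiplicity two.
\end{itemize}
Then $\phi_0$ belongs to a family of waves $\phi(kx-\omega(k,m)t;k,m)$, parametrized by the wavenumber $k$ and the mean mass $m$ near $U_0=(1,m_0)$; see Proposition~\ref{p:family}. The associated \emph{Whitham system} is
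\begin{equation}\label{Whitham}
\partial_tU+\partial_xF(U)=0,\qquad U=(k,m),\qquad F(U)=\Big(\omega(U),\,-\int_0^1\ell\cdot f_1(\phi(y;U))\de y\Big).
\end{equation}
Our last two hypotheses concern its flux.
\begin{itemize}
\item[(H2)] The matrix $A=F'(U_0)$ has real eigenvalues $c_1<c_2$.
\item[(H3)] At $U_0$, each eigenvalue of $F'$ has nonzero derivative along its eigenvector.
\end{itemize}

Let $u_0$ be bounded and uniformly continuous, and let $\gamma_0\in C^1(\R)$. We measure the data by
\begin{align*}
E_0&=\|u_0-\phi_0(\cdot+\gamma_0)\|_\infty+\|\gamma_0'\|_\infty,\\
\Omega(L)&=\sup_{0\le y-x\le L}\Big(|\gamma_0(y)-\gamma_0(x)|+\Big|\int_x^y(\ell\cdot u_0-m_0)\Big|\Big).
\end{align*}
The function $\Omega$ is nondecreasing and subadditive. Since $\ell\cdot\phi_0-m_0$ has a bounded primitive, we always have
\begin{equation}\label{Omega}
\Omega(L)\le C(1+E_0L).
\end{equation}

\begin{theorem}\label{t:main}
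Assume {\rm(H1)--(H3)} and {\rm(D1)--(D3)}. Fix $M>0$, $N>250$ and $\alpha\in(0,1)$. There are $C,\varepsilon>0$ with the following property. Let $0<E_0<\varepsilon$, and consider one of three cases:
\begin{itemize}
\item[\rm(i)] no further assumption is made, $T=\exp(E_0^{-1/300})$, and $\Delta(t)=E_0$;
\item[\rm(ii)] $\Omega(L)\le M\big(1+L(\log(2+L))^{-N}\big)$ for all $L$, $T=\infty$, and $\Delta(t)=\min\{E_0,(\log(2+t))^{-N}\}$;
\item[\rm(iii)] $\Omega(L)\le M(1+L^\alpha)$ for all $L$, $T=\infty$, and $\Delta(t)=\min\big\{E_0,(1+t)^{-\frac{1-\alpha}{2-\alpha}}\big\}$.
\end{itemize}
Then the solution of \eqref{PDE} with $u(0)=u_0$ exists on $[0,T)$. Moreover, there are a phase $\psi(x,t)$ and a local mass $m(x,t)$, continuous and smooth in $x$, such that $|\psi(x,0)-x-\gamma_0(x)|\le CE_0$ and
\begin{align}
\|u(t)-\phi_0(\psi(t))\|_\infty+\|\psi_x(t)-1\|_\infty+\|m(t)-m_0\|_\infty&\le C\Delta(t),\label{main1}\\
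\big\|u(t)-\phi\big(\psi(t);\psi_x(t),m(t)\big)\big\|_\infty&\le C\Big(\Delta(t)^2+\frac{\Delta(t)}{\sqrt{1+t}}\Big)\label{main2}
\end{align}
for all $t\in[0,T)$.
\end{theorem}

\begin{remark}
Case (i) covers all small bounded perturbations, including offsets of the wavenumber and of the mass at $\pm\infty$. Cases (ii) and (iii) restrict only averages, and $M$ is arbitrary. They allow perturbations that do not decay at infinity, as well as perturbations with large $L^q$-norm for some $q<\infty$. The exponent in (iii) is the one dictated by the scaling of Burgers' equation. We have not optimized the numbers $250$ and $300$.
\end{remark}

\begin{remark}
We do not prove global stability under \eqref{Omega} alone. The gap between \eqref{Omega} and (ii) is a power of a logarithm; see \S\ref{s:gap}.
\end{remark}

\begin{remark}
For the odd stationary waves of \eqref{KS} with $\mathsf b=0$, Galilean invariance gives $F=(km,\frac12m^2+P(k))$, where $P=\frac12\int_0^1\phi(y;k,0)^2\de y$. Then (H2) reads $P'>0$ and (H3) reads $(k^3P')'\ne0$. A band of spectrally stable waves has been found numerically in \cite{FST,BJNRZ}; we do not verify (H3) for them here. For an explicit example, take a diffusively stable wave train of the complex Ginzburg--Landau equation with $\omega''\ne0$. Append the viscous Burgers equation, at a constant state different from the group velocity. All hypotheses then hold, and they persist under small smooth couplings that respect the conservation law.
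\end{remark}

\subsection{Strategy of proof}

We read off the phase and the local mass from $u$ by explicit filters, in the spirit of the mode filters of \cite{Sch}. The pair $U=(\psi_x,m)$ then satisfies two exact conservation laws. Comparing $u$ near each point with an exact periodic wave, we show that everything else is slaved to $U_x$. The result is a viscous Whitham system with diagonal viscosity, whose error is controlled by the \emph{gradient} of $U$. This matters because any other error would accumulate over long times.

Systems of two conservation laws have many entropies; we use the kernels of \cite{PT,AMT}. They show that each characteristic component satisfies the entropy inequalities of a Burgers equation, up to a source given by the dissipation of the other component. Decoupling into Burgers equations is classical for weakly nonlinear waves \cite{DM}. The difficulty is to control the source on all scales.

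Our tool for this is a weighted two-point functional that yields an Oleinik-type estimate with source. It is a relative of Varadhan's interaction identity as used in \cite{GP}; see \cite{Tal} for decay estimates derived from the kinetic formulation of inviscid systems. We apply it twice. The first application shows that the source cannot concentrate. The second transfers bounds from large scales down to the viscous scale.

\subsection{Outline}

Section~\ref{s:toy} explains the mechanism on a model. Section~\ref{s:prelim} collects preliminaries, and \S\ref{s:lin} contains the linear estimates. The modulation system is derived in \S\ref{s:mod}, and the one-sided estimate and its consequences in \S\ref{s:one}. We prove Theorem~\ref{t:main} in \S\ref{s:proof} and discuss open problems in \S\ref{s:disc}.

\paragraph*{Notation.} We write $\jp x=1+|x|$ and $\jp{x,t}=1+|x|+|t|$. The Fourier multiplier with symbol $\sigma$ is $\Op(\sigma)$. The constants $C,c,\theta>0$ may change from line to line. They do not depend on the solution, on times, or on $\delta,\kappa,h$ below. We fix an even function $\chi\in C_c^\infty([-2,2])$ with $\chi=1$ on $[-1,1]$, and set $\chi_s=\chi(\cdot/s)$.

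\section{Heuristic behind the control of two characteristic families}\label{s:toy}

This section is motivation only. Consider
$$w_t+\big(-w+\tfrac12w^2+z^2\big)_x=w_{xx},\qquad z_t+\big(z+\tfrac12z^2+w^2\big)_x=z_{xx},$$
with $|w|,|z|\le\delta$. Up to cubic terms, $\tilde w=w-\frac12z^2$ solves
$$\tilde w_t+(\tilde w-1)\tilde w_x-\tilde w_{xx}=z_x^2 .$$
So the dissipation of $z$ pushes $w$ in one direction, and the maximum principle is lost.

At the length scale $h$, the Burgers dynamics of $w$ takes place in a box of width $h$ and duration $h/\delta$ moving with speed $-1$. The $z$-waves that cross this box carry energy of order $\delta h$. If all of it were dissipated inside the box, $w$ would change by $O(\delta)$ and no bootstrap could close.

However, $z$ crosses the box in time $h$. During that time only oscillations of wavelength at most $\delta h$ can break. By Oleinik's estimate for $z$, such oscillations have already disappeared before they reach the box. To justify this estimate we need the dissipation of $w$ to be small only on \emph{most} of the much smaller boxes associated with $z$, and this follows from the total energy balance. Hence $w$ changes by at most $\delta^{1+c}$ on each dyadic scale. At time $t$ there are $O(\log t)$ scales, so the argument closes as long as $\delta^c\log t$ is small.

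\section{Preliminaries}\label{s:prelim}

\subsection{The family of periodic waves}

Since $\phi_0$ is nonconstant, we can fix an integer $q\ge1$ and $\mathbf e\in\C^n$ with $\int_0^1\mathbf e\cdot\phi_0(y)\re^{-2\pi\ri qy}\de y=1$.

\begin{proposition}\label{p:family}
For $U=(k,m)$ near $U_0$ there are $\omega(U)$ and $1$-periodic profiles $\phi(\cdot;U)$, depending smoothly on $U$, such that $\phi(kx-\omega(U)t;U)$ solves \eqref{PDE}, $\phi(\cdot;U_0)=\phi_0$, $\omega(U_0)=0$, and
$$\int_0^1\ell\cdot\phi(y;U)\de y=m,\qquad\int_0^1\mathbf e\cdot\phi(y;U)\re^{-2\pi\ri qy}\de y>0 .$$
\end{proposition}
\begin{proof}
The profile equation takes values in the kernel $X_0$ of the functional $\Phi\mapsto\int_0^1\ell\cdot\Phi$. This functional annihilates the range of $\El_0$. So it vanishes on the spectral complement $\Sigma^c$ of the generalized kernel $\Sigma$ of $\El_0$, and by (D3) its kernel in $\Sigma$ is $\R\phi_0'$. Thus $X_0=\R\phi_0'\oplus\Sigma^c$. It follows that $(\Phi,\omega)\mapsto(\El_0\Phi+\omega\phi_0',\int_0^1\ell\cdot\Phi)$ maps onto $X_0\times\R$ with kernel $\R(\phi_0',0)$. The condition that the $q$-th Fourier coefficient of $\mathbf e\cdot\phi$ be real removes this kernel, and the implicit function theorem applies.
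\end{proof}

\subsection{Local phase and local mass}

Let $\mathcal A(u)$ be the right-hand side of \eqref{PDE}. For bounded $u$ we define
\begin{gather*}
Z[u]=\Op\big(\chi(\cdot-2\pi q)\big)(\mathbf e\cdot u),\qquad \psi[u]=\frac{\arg Z[u]}{2\pi q},\qquad m[u]=\Op(\chi)(\ell\cdot u),\\
\cF[u]=-\bigg(\frac1{2\pi q}\operatorname{Im}\frac{Z[\mathcal A(u)]}{Z[u]},\ \Op(\chi)\,\ell\cdot\Big(D\partial_x^{2p-1}u+\sum_{j\ge1}\partial_x^{j-1}f_j(u)\Big)\bigg),
\end{gather*}
wherever $Z[u]\neq0$. All derivatives are placed on the Schwartz kernels. These functionals commute with translations. Along a solution of \eqref{PDE}, the pair $U=(\psi_x,m)$ satisfies
\begin{equation}\label{exact}
\psi_t=-\cF_1[u],\qquad U_t+\partial_x\cF[u]=0 .
\end{equation}
On a wave $\phi(kx-\omega t+y;k,m)$ with $(k,m)$ near $U_0$, each filter retains a single harmonic. Hence $\psi=kx-\omega t+y$ modulo $1/q$, $U=(k,m)$, and $\cF=F(k,m)$.

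Let $\mathcal G$ be one of $\psi,m,\cF$, or one of their first two $x$-derivatives, and let $\mathcal G'$ be its linearization at $\phi_0$. Suppose that $u_1,u_2$ are bounded by a fixed constant and that $|u_i(y)-\phi_0(y)|\le\eta\jp{y-x}$ for all $y$, with $\eta$ small. Then $Z$ stays away from zero at $x$ on the segment from $u_1$ to $u_2$. The mean value theorem gives
\begin{equation}\label{Taylor}
\big|\mathcal G[u_1](x)-\mathcal G[u_2](x)-\mathcal G'(u_1-u_2)(x)\big|\le C\eta\sup_y\jp{y-x}^{-4}|u_1(y)-u_2(y)|,
\end{equation}
where for $\psi$ we take the branch that is close to $x$ at the point $x$.

We use the standard Gaussian bounds for Green's functions of parabolic systems \cite{Eid}. They give a unique maximal solution of \eqref{PDE}, continuous in time with values in $L^\infty$, which continues as long as it is bounded. By Gronwall's inequality in the norm with weight $\jp{x-x_*}^{-1}$, they also give
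$$|u(x,t)-\phi_0(x+\gamma_0(x_*))|\le C(T_0)E_0\jp{x-x_*}\qquad(x,x_*\in\R,\ t\le T_0)$$
for each $T_0$, provided $E_0$ is small depending on $T_0$. By \eqref{Taylor} we may choose the branch of $\psi$ with $\psi(x,0)=x+\gamma_0(x)+O(E_0)$, and extend it continuously in time. The quantity
$$E(t)=\|u(t)-\phi_0(\psi(t))\|_\infty+\|\psi_x(t)-1\|_\infty$$
then satisfies
\begin{equation}\label{finite}
E(t)\le C(T_0)E_0\qquad(t\le T_0).
\end{equation}
If $E(t)\le\delta$ is small, then $|u(y,t)-\phi_0(\psi(x,t)+y-x)|\le C\delta\jp{y-x}$. So $|Z|\ge\frac12$, and by \eqref{Taylor}
\begin{equation}\label{crude}
|U-U_0|+|U_x|+|\psi_t|\le C\delta .
\end{equation}
In particular, $u$ and $\psi$ continue, and $E$ is continuous, as long as $E$ is small.

\subsection{Entropies}

Let $G$ be smooth near $0\in\R^2$, with $G(0)=0$ and $G'(0)=\diag(c_1,c_2)$. Let $(w,z)=a+O(|a|^2)$ be Riemann invariants, so that $\nabla w\,G'=\mathsf c_1\nabla w$ and $\nabla z\,G'=\mathsf c_2\nabla z$. Write $\mathsf c_1=c_1+\nu_1w+bz+O(|a|^2)$, and put $\nu_2=\partial_z\mathsf c_2(0)$. An entropy pair is a pair $(\eta,\mathsf q)$ with $\nabla\mathsf q=\nabla\eta\,G'$. The following lemma has an analogue for the second family.

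\begin{lemma}\label{l:ent}
Let $\mathsf h$ be smooth, with $\mathsf h(0)=0$ and $|\mathsf h'|\le C$ on $|s|\le 2C\delta$. There is an entropy pair such that, for $|a|\le C\delta$,
\begin{align*}
\eta&=\mathsf h(a_1)+O(\delta^2),&\mathsf q&=(c_1+ba_2)\eta+\nu_1\int_0^{a_1}s\mathsf h'(s)\de s+O(\delta^3),\\
\nabla\eta&=\mathsf h'(w)(1,0)+O(\delta),&\nabla^2\eta&=(1+O(\delta))\,\mathsf h''(w)\nabla w\otimes\nabla w+O(1).
\end{align*}
The constants do not depend on $\mathsf h''$.
\end{lemma}
\begin{proof}
We follow \cite{PT}. Let $\Theta(\zeta;w,z)$ solve the linear Goursat problem
$$(\mathsf c_1\Theta_w)_z=(\mathsf c_2\Theta_z)_w,\qquad\Theta(\zeta;w,0)=1,\qquad\Theta(\zeta;\zeta,z)=\exp\int_0^z\frac{\partial_z\mathsf c_1}{\mathsf c_2-\mathsf c_1}(\zeta,z')\de z'.$$
It is smooth near $0$. Define $\Xi$ by $\Xi_w=\mathsf c_1\Theta_w$, $\Xi_z=\mathsf c_2\Theta_z$ and $\Xi(\zeta;\zeta,0)=\mathsf c_1(\zeta,0)$. Then $\Xi=\mathsf c_1\Theta$ on $w=\zeta$. Therefore $(\eta,\mathsf q)=\int_0^w\mathsf h'(\zeta)(\Theta,\Xi)(\zeta;w,z)\de\zeta$ is an entropy pair. We have $\Theta=1+O(\delta)$. The $w$-derivative of $\Xi-c_1\Theta$ is $O(\delta)$, so $\Xi-c_1\Theta=\nu_1\zeta+bz+O(\delta^2)$. The expansions follow.
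\end{proof}

\section{Semigroup decomposition and linear estimates}\label{s:lin}

Let $\cP$ be the linearization of $(\psi,m)$ at $\phi_0$. It has the form $\cP v=\Op(\chi)(Pv)$ with a smooth $1$-periodic $2\times n$ matrix $P$. Similarly, $\cF'$ is a sum of $x$-derivatives of operators of this form. Linearizing \eqref{exact} gives
\begin{equation}\label{PL}
\cP\El=-\diag(1,\partial_x)\,\cF'.
\end{equation}
For a point $x_*$ we set $\|v\|_N=\sup_x\jp{x-x_*}^{-N}|v(x)|$. All estimates are uniform in $x_*$. A kernel is called \emph{rapidly decaying} if it is $O(\jp{x-y}^{-N})$ for every $N$. Part (c) below refines the known link between \eqref{Whitham} and the critical spectrum \cite{Ser,JNRZ}.

\begin{proposition}\label{p:lin}
There are $\xi_0\in(0,\frac14]$ and smooth matrices $\mathsf B(\xi)$, $\mathsf T(\xi)$ on $|\xi|\le4\xi_0$ such that
$$\mathsf T\big(-\ri\xi A-\xi^2\mathsf B\big)\mathsf T^{-1}=\diag(\lambda_1,\lambda_2),\qquad\lambda_i(\xi)=-\ri c_i\xi-\xi^2\mathsf d_i(\xi),\qquad\operatorname{Re}\mathsf d_i\ge\theta .$$
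These symbols define real operators. For each fixed $s\in(0,2\xi_0]$ there is a real operator $\cE_s$ with rapidly decaying kernel and the following properties.
\begin{itemize}
\item[\rm(a)] $\cP\cE_s=\Op(\chi_s)$.
\item[\rm(b)] $\|(I-\cE_s\cP)\re^{t\El}\partial_x^jv\|_N\le C_N\,t^{-j/2p}\re^{-\theta t}\|v\|_N$ for $0\le j\le2p-1$ and $N\geq0$.
\item[\rm(c)] If $g=(g_1,g_2)$ and its derivatives grow polynomially and $g_1'(x_*)=g_2(x_*)=0$, then
$$\cF'\cE_sg(x_*)=-\Op(\mathsf B_s)(g_1'',g_2')(x_*).$$
Here $\Op(\mathsf B_s)$ has a rapidly decaying kernel, and $\mathsf B_s=\mathsf B$ on $[-s,s]$.
\end{itemize}
\end{proposition}
\begin{proof}
For $|\xi|\le\pi$ and periodic $\Phi$ we have $\cP(\re^{\ri\xi x}\Phi)=\chi(\xi)\re^{\ri\xi x}\mathsf P\Phi$, where $\mathsf P\Phi=\int_0^1P\Phi$. The generalized kernel of $\El_0$ is spanned by $\phi_0'$ and $\partial_m\phi$, which $\mathsf P$ maps to $(1,0)$ and $(0,1)$. For small $\xi$, the restriction of $\mathsf P$ to the two-dimensional critical subspace $\Sigma(\xi)$ of $\El_\xi$ therefore has a smooth inverse $\mathsf\Phi(\xi)$. Define $\cE_s$ by
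$$\cE_s(\re^{\ri\xi x}g)=\chi_s(\xi)\re^{\ri\xi x}\mathsf\Phi(\xi)g,\qquad g\in\C^2.$$
This gives (a).

The Bloch symbol of $(I-\cE_s\cP)\re^{t\El}$ is $(I-\chi_s\mathsf\Phi\mathsf P)\re^{t\El_\xi}$. The first factor annihilates $\Sigma(\xi)$ for $|\xi|\le s$. By (D1)--(D3), near each $\xi$ the symbol is thus a Dunford integral along a fixed contour in $\{\operatorname{Re}\lambda\le-\theta\}$. So for $t\ge1$ the symbol and all its $\xi$-derivatives are $O(\re^{-\theta t})$ as operators from $L^2(0,1)$ to $L^\infty(0,1)$. Integration by parts in $\xi$ shows that a bounded function supported in $[y,y+1]$ is mapped to one of size $O(\re^{-\theta t}\jp{x-y}^{-N})$, for every $N$. This proves (b) for $j=0$ and $t\ge1$. The remaining cases follow from the Gaussian bounds for $\re^{t\El}\partial_x^j$ with $t\le2$ and the semigroup property.

Next, $\cF'(\re^{\ri\xi x}\mathsf\Phi(\xi)g)=\re^{\ri\xi x}\mathsf F(\xi)g$ for a smooth matrix $\mathsf F$, so $\cF'\cE_s=\Op(\chi_s\mathsf F)$. Differentiate the family of waves with respect to the phase, $k$ and $m$. This gives three solutions of $v_t=\El v$ that grow at most linearly in $x$ and $t$. By (b) they satisfy $v=\cE_s\cP v$. At $t=0$ we have $\cP v=(1,0),(x,0),(0,1)$ and $\cF'v=0,\partial_kF,\partial_mF$, respectively. Hence
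$$\mathsf F(\xi)=\big(A-\ri\xi\mathsf B(\xi)\big)\diag(\ri\xi,1)$$
with $\mathsf B$ smooth. The same formula holds for $\chi_s\mathsf F$ with $\mathsf B_s=\chi_s\mathsf B+(1-\chi_s)A/(\ri\xi)$ in place of $\mathsf B$. The kernel of $\Op(\mathsf B_s)$ is bounded and rapidly decaying, and (c) follows.

By \eqref{PL}, for $\xi\ne0$ the restriction of $\El_\xi$ to $\Sigma(\xi)$ is similar to $-\ri\xi(A-\ri\xi\mathsf B)$. By (H2), the matrix $A-\ri\xi\mathsf B$ can be diagonalized smoothly, with $\mathsf T(-\xi)=\overline{\mathsf T(\xi)}$. Finally, (D2) gives $\operatorname{Re}\mathsf d_i\ge\theta$.
\end{proof}

We set $d_i=\mathsf d_i(0)>0$ and $S_i(t)=\Op(\chi_{2\xi_0}\re^{t\lambda_i})$. If $\sigma$ is smooth and vanishes to order $j$ at $0$, then
\begin{equation}\label{heat}
\Op(\sigma)S_i(t)\text{ is convolution with a kernel of $L^1$-norm at most }C\jp t^{-j/2}.
\end{equation}
Indeed, after removing the factor $\re^{-\ri c_i\xi t}$ and rescaling $\xi$ by $\jp t^{-1/2}$, the symbol has $H^1$-norm $O(\jp t^{-j/2})$.

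\section{The modulation system}\label{s:mod}

Throughout \S\ref{s:mod} and \S\ref{s:one} we assume that
\begin{equation}\label{boot}
E(t)\le\delta\quad\text{for }t\in[t_1,t_0],
\end{equation}
where $t_1\ge0$ and $\delta$ is sufficiently small.

\subsection{Slaving to the gradient}

We measure the distance from an exact wave by
\begin{gather*}
\mathsf e=|u-\phi(\psi;U)|+|U_x|,\qquad\cD(x,t)=\sup_{y\in\R,\ t_1\le t'\le t}\jp{x-y,t-t'}^{-2}\mathsf e(y,t'),\\
\cR=\delta\cD+\delta\re^{-\theta(t-t_1)}.
\end{gather*}
By \eqref{crude}, $\cD\le C\delta$. Moreover, $\cD(y,t')\le\jp{x-y,t-t'}^2\cD(x,t)$ for $t'\le t$. Hence spatial convolution with a rapidly decaying kernel preserves the bounds $O(\cD)$ and $O(\cR)$.

\begin{lemma}\label{l:slave}
On $\R\times[t_1,t_0]$ we have
\begin{align}
|\cF[u]-F(U)|+|U_t|&\le C\cD,\label{s0}\\
\cF[u]&=F(U)-\Op(\mathsf B_{2\xi_0})U_x+O(\cR),\label{s1}\\
U_x&=\Op(\chi_{\xi_0/2})U_x+O(\cR),\label{s2}\\
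|u-\phi(\psi;U)|&\le C\jp\cdot^{-4}*|U_x|+C\cR.\label{s3}
\end{align}
\end{lemma}
\begin{proof}
Fix $(x_*,t_*)$. After a translation we may assume $\psi(x_*,t_*)=x_*$. Put $\bar U=(\bar k,\bar m)=U(x_*,t_*)$ and
$$\bar\psi=x_*+\bar k(x-x_*)-\omega(\bar U)(t-t_*),\qquad\bar u=\phi(\bar\psi;\bar U),\qquad v=u-\bar u.$$
Write $\cD_*,\cR_*$ for the values at $(x_*,t_*)$, and let $\varpi=\jp{x-x_*,t-t_*}$. By \eqref{crude},
\begin{equation}\label{near}
|u-\phi_0|+|\bar u-\phi_0|\le C\delta\varpi .
\end{equation}
At $t=t_*$, integration of $U_x$ gives
\begin{equation}\label{vsize}
|U-\bar U|\le C\cD_*\varpi^3,\qquad|\psi-\bar\psi|+|v|\le C\cD_*\varpi^4 .
\end{equation}
Now \eqref{Taylor}, applied to $\cF$ and $\partial_x\cF$, proves \eqref{s0} at $(x_*,t_*)$, and hence at every point. Thus $|U_t|+|\psi_t+\omega(U)|\le C\cD$. Integrating in time, we extend \eqref{vsize} to all $t\in[t_1,t_*]$.

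Since $u$ and $\bar u$ both solve \eqref{PDE}, we have $v_t=\El v+\sum_j\partial_x^jn_j$, where
$$n_j=f_j(u)-f_j(\bar u)-f_j'(\phi_0)v=O(\delta\cD_*\varpi^5)$$
by \eqref{near} and \eqref{vsize}. We apply Duhamel's formula on $[t_1,t_*]$ and Proposition~\ref{p:lin}(b), bounding $v(t_1)$ by \eqref{near}. This yields $\|(I-\cE_s\cP)v(t_*)\|_5\le C\cR_*$.

Let $g=(\psi-\bar\psi,m-\bar m)(\cdot,t_*)$. Then $|g-\cP v(t_*)|\le C\delta\cD_*\jp{x-x_*}^5$. Indeed, where $\delta\jp{x-x_*}$ is small, this is \eqref{Taylor} with $\eta=C\delta\jp{x-x_*}$. Elsewhere it follows from \eqref{vsize} alone. We conclude that
\begin{equation}\label{key}
v(t_*)=\cE_sg+\rho,\qquad\|\rho\|_5\le C\cR_* .
\end{equation}
Note that $(g_1'',g_2')=U_x$ and that $g_1,g_1',g_2$ vanish at $x_*$. Evaluating \eqref{key} at $x_*$ gives \eqref{s3}. At $x_*$, estimate \eqref{Taylor} gives
$$\cF[u]-F(U)=\cF'v+O(\delta\cD_*),\qquad U_x=\diag(\partial_x^2,\partial_x)\cP v+O(\delta\cD_*).$$
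We insert \eqref{key}. Proposition~\ref{p:lin}(c) with $s=2\xi_0$ gives \eqref{s1}, and Proposition~\ref{p:lin}(a) with $s=\xi_0/2$ gives \eqref{s2}.
\end{proof}

We now pass to the characteristic amplitudes and their flux,
$$a=\Op(\chi_{\xi_0}\mathsf T)(U-U_0),\qquad G(a)=\mathsf T(0)\big(F(U_0+\mathsf T(0)^{-1}a)-F(U_0)\big).$$
Then $|a|+|a_x|\le C\delta$ and $G'(0)=\diag(c_1,c_2)$. By (H3), $\nu_1\nu_2\ne0$. Since $a$ has Fourier support in $[-2\xi_0,2\xi_0]$, the operators $\Op(\mathsf d_i)$ act on it.

\begin{lemma}\label{l:a}
On $\R\times[t_1,t_0]$ we have
\begin{gather}
\partial_ta_i+\partial_xG_i(a)=\partial_x\big(\Op(\mathsf d_i)\partial_xa_i+\tilde r_i\big),\qquad|\tilde r|\le C\cR,\label{aeq}\\
E(t)\le C\|a(t)\|_\infty+C\|\cD(t)\|_\infty,\label{Ea}\\
\cD(x,t)^2\le C\int_{t_1}^t\!\int_\R\frac{|a_x(y,t')|^2}{\jp{x-y,t-t'}^{4}}\de y\de t'+\frac{C\delta^2}{\jp{t-t_1}^{4}}.\label{Da}
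\end{gather}
\end{lemma}
\begin{proof}
The operator $\Op(\chi_{\xi_0}\mathsf T)-\mathsf T(0)$ equals $\partial_x$ composed with convolution by a rapidly decaying kernel. Hence $U-U_0=\mathsf T(0)^{-1}a+O(\cD)$, which gives \eqref{Ea}. For the same reason, the nonlinear part $\mathsf n=F(U)-F(U_0)-A(U-U_0)$ satisfies
$$\Op(\chi_{\xi_0}\mathsf T)\mathsf n=G(a)-G'(0)a+O(\delta\cD).$$
Applying $\Op(\chi_{\xi_0}\mathsf T)$ to \eqref{exact} and using \eqref{s1}, we obtain \eqref{aeq}.

We have $\Op(\chi_{\xi_0/2})U_x=\Op(\chi_{\xi_0/2}\mathsf T^{-1})a_x$. So \eqref{s2} and \eqref{s3} give $\mathsf e\le C\jp\cdot^{-4}*|a_x|+C\cR$. By \eqref{s0}, $|a_{xt}|\le C\cD$. Hence, for $\eta\in(0,1)$ and $t\ge t_1+1$,
$$|a_x(y,t)|\le\frac1\eta\int_{t-\eta}^t|a_x(y,t')|\de t'+C\eta\cD(y,t).$$
Let $\mathcal I^2$ be the right-hand side of \eqref{Da} with $C=1$. The Cauchy--Schwarz inequality gives $\mathsf e\le C_\eta\mathcal I+C(\eta+\delta)\cD$. For $t\le t_1+1$ this holds because $\mathsf e\le C\delta$. We have $\mathcal I(y,t')\le\jp{x-y,t-t'}^2\mathcal I(x,t)$ for $t'\le t$. Taking the weighted supremum gives $\cD\le C_\eta\mathcal I+C(\eta+\delta)\cD$, and we choose $\eta$ small.
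\end{proof}

\subsection{Smoothing and short times}

Put $\mathsf n_i=c_ia_i-G_i(a)$, so that $|\mathsf n_i|\le C\delta^2$ and $|\partial_x\mathsf n_i|\le C\delta|a_x|$. For $t_1\le t'\le t$, equation \eqref{aeq} gives
\begin{equation}\label{Duh}
a_i(t)=S_i(t-t')a_i(t')+\int_{t'}^t\partial_xS_i(t-s)(\mathsf n_i+\tilde r_i)(s)\de s .
\end{equation}

\begin{lemma}\label{l:smooth}
For $t\in[t_1,t_0]$ we have $\|a_x(t)\|_\infty+\|\cD(t)\|_\infty\le C\big(\delta^2+\delta\jp{t-t_1}^{-1/2}\big)$.
\end{lemma}
\begin{proof}
Let $B$ be the supremum of $\jp{t-t_1}^{1/2}\|a_x(t)\|_\infty$ over those $t\le t_0$ with $t-t_1\le c^2\delta^{-2}$. By \eqref{Da}, $\|\cD(t)\|_\infty\le C(B+\delta)\jp{t-t_1}^{-1/2}$ for these $t$. Differentiating \eqref{Duh} and using \eqref{heat}, we get
$$\|a_x(t)\|_\infty\le\frac{C\delta}{\jp{t-t_1}^{1/2}}+C\int_{t_1}^t\Big(\frac{\delta\|a_x(s)\|_\infty}{\jp{t-s}^{1/2}}+\frac{\|\cR(s)\|_\infty}{\jp{t-s}}\Big)\de s .$$
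Thus $B\le C\delta+C(c+\delta|\log\delta|)B$, and $B\le C\delta$ for a small fixed $c$. For later times we apply this with $t-c^2\delta^{-2}$ in place of $t_1$. The bound on $\cD$ then follows from \eqref{Da}.
\end{proof}

\begin{lemma}\label{l:short}
There are $C_0\ge1$ and $c_0\in(0,1]$ such that $E(t)\le C_0E_0$ for $t\le c_0E_0^{-2}$, provided $E_0$ is small.
\end{lemma}
\begin{proof}
Assume \eqref{boot} with $t_1=0$ and $\delta=C_0E_0$. For $t\ge T_0\ge1$ we use \eqref{Duh} with $t'=T_0$, together with \eqref{finite}, \eqref{Ea} and Lemma~\ref{l:smooth}. This gives
$$E(t)\le C(T_0)E_0+C\delta\big(T_0^{-1/2}+\delta\sqrt t\big).$$
Choose first $T_0$ large, then $C_0$ large, then $c_0$ small. Together with \eqref{finite} we get $E(t)\le\delta/2$, and the claim follows by continuity.
\end{proof}

\subsection{Dissipation bounds}

For the rest of \S\ref{s:mod} and \S\ref{s:one} we assume in addition that $\delta^2t_1\ge1$, and we work in the strip $\Pi=\R\times[2t_1,t_0]$. With $r_i=\tilde r_i+\Op(\mathsf d_i-d_i)\partial_xa_i$, equation \eqref{aeq} becomes
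\begin{equation}\label{visc}
\partial_ta+\partial_xG(a)=\partial_x(\mathsf da_x+r),\qquad\mathsf d=\diag(d_1,d_2).
\end{equation}
We set $\mu=|a_x|^2+|r|^2$. An \emph{$i$-box of width $h$} is a translate of $\{|x-c_it|\le h,\ |t|\le h/\delta\}$, and is denoted by $\cB_i(h)$. All integrals below are restricted to $\Pi$.

\begin{lemma}\label{l:diss}
In $\Pi$ we have $|a_x|\le C\delta^2$ and $|r|\le C\delta^{5/2}$. For every square $\mathcal Q$ of side $L$ and every $i$-box,
\begin{align}
\iint_{\mathcal Q}\big(|a_x|^2+\delta^{-1}|r|^2\big)&\le C\delta^2L,\label{B1}\\
\iint_{\cB_i(h)}\big(|\partial_xa_i|^2+\delta^{-1/2}r_i^2\big)&\le C\delta^2h.\label{B2}
\end{align}
\end{lemma}
\begin{proof}
By Lemma~\ref{l:smooth}, $|a_x|\le C\delta^2$ and $\cR\le C\delta^3$ for $t\ge2t_1-1/\delta$. Apply $\Op(\mathsf d_i-d_i)\partial_x$ to \eqref{Duh} with $t'=t-1/\delta$. By \eqref{heat}, $r_i-\tilde r_i$ is a sum of space-time convolutions of $\partial_xa_i$, $\partial_x\mathsf n_i$ and $\tilde r_i$ with measures of total variation $O(\delta^{1/2})$, $O(|\log\delta|)$ and $O(1)$, respectively. The time lags are at most $1/\delta$. This gives $|r|\le C\delta^{5/2}$.

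Let $\cB$ be a square or a box whose horizontal sections have length at most $2h$. Let $[g]$ be the supremum of the integral of $g\ge0$ over all translates of $\cB$. By Fubini's theorem, convolution with a probability measure does not increase $[g]$, as long as only values in $\Pi$ are involved. Using $|a_x|\le C\delta$ for the times before $2t_1$, we obtain from \eqref{Da} that $[\cD^2]\le C[|a_x|^2]+C\delta^2h$. Hence $[\tilde r^2]\le C\delta^2[|a_x|^2]+C\delta^4h$. We use the pointwise bound on $r$ for $t\le2t_1+1/\delta$, and the convolution formula with Jensen's inequality for later times. This yields
\begin{equation}\label{rbound}
[r_i^2]\le C\delta\big[|\partial_xa_i|^2\big]+C\delta^{3/2}\big[|a_x|^2\big]+C\delta^4h .
\end{equation}

For every entropy pair, \eqref{visc} implies
\begin{equation}\label{balance}
\partial_t\eta+\partial_x\big(\mathsf q-\nabla\eta\cdot(\mathsf da_x+r)\big)=-\nabla^2\eta\,(a_x,\mathsf da_x+r).
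\end{equation}
Apply Lemma~\ref{l:ent} to $\mathsf h(s)=s^2/2\delta$ and multiply by $\delta$. We obtain entropies $\eta_i=O(\delta^2)$ with
$$\partial_t\eta_i+\partial_x\big(c_i\eta_i+O(\delta^3)\big)+\tfrac12d_i|\partial_xa_i|^2\le Cr_i^2+C\delta\mu .$$
Sum over $i$ and integrate over squares. This gives $[|a_x|^2]\le C\delta^2L+C[|r|^2]$, and \eqref{B1} follows from \eqref{rbound}.

An $i$-box lies in a square of side $Ch/\delta$, so $[\mu]\le C\delta h$ for $i$-boxes. Integrating the $i$-th inequality over $i$-boxes gives $[|\partial_xa_i|^2]\le C\delta^2h+C[r_i^2]$. With \eqref{rbound} this proves \eqref{B2}.
\end{proof}

\subsection{Decoupling into Burgers equations}

The speed of the first family depends on $a_2$. We remove this dependence by a change of the space variable. By \eqref{visc} there is a function $\Psi$ with $\Psi_x=a_2$ and $\Psi_t=-G_2(a)+d_2\partial_xa_2+r_2=-c_2a_2+O(\delta^2)$. Set $Y_1=x-c_1t+b\Psi/(c_2-c_1)$. Then
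\begin{equation}\label{Y}
\partial_xY_1=1+O(\delta),\qquad\partial_tY_1/\partial_xY_1=-c_1-ba_2+O(\delta^2).
\end{equation}
We define $Y_2$ in the same way. The \emph{$i$-frame of scale $h$} centered at $(x',t')$ consists of the coordinates
$$X=\frac{Y_i(x,t)-Y_i(x',t')}h,\qquad\tau=\frac{\delta(t-t')}h .$$
In such a frame we use the amplitude, viscosity and source
$$V=\frac{\nu_ia_i}\delta,\qquad\vartheta=\frac{d_i}{\delta h},\qquad\varsigma=\frac h{\delta^2}\big(\mu+\delta^{-1}r_i^2\big).$$
We fix a constant $V_*\ge1$ with $|V|\le V_*$, and note that $|\vartheta V_X|\le C$. Every unit square in $(X,\tau)$ is covered by a bounded number of $i$-boxes of width $h$, and
\begin{equation}\label{measure}
\varsigma\de X\de\tau=\frac{1+O(\delta)}{\delta h}\big(\mu+\delta^{-1}r_i^2\big)\de x\de t .
\end{equation}

\begin{lemma}\label{l:dec}
Let $\delta^{1/2}\le\kappa\le1$. Let $H$ be smooth, with $|H'|\le C$ and $0\le H_0\le H''\le C/\kappa$ on $[-2V_*,2V_*]$ for a constant $H_0$, and let $Q'(V)=VH'(V)$. In every frame we have
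\begin{equation}\label{dec}
\partial_\tau\big(H(V)+\rho_0\big)+\partial_X\big(Q(V)-\vartheta\partial_XH(V)+\rho_1\big)+cH_0\vartheta V_X^2\le C\varsigma/\kappa,
\end{equation}
where $|\rho_0|+|\rho_1|\le C\delta^{1/2}$.
\end{lemma}
\begin{proof}
Let $i=1$, and use Lemma~\ref{l:ent} with $\mathsf h(s)=\delta\big(H(\nu_1s/\delta)-H(0)\big)$. Then $0\le\mathsf h''\le C/\kappa\delta$. We have
$$\nabla w\cdot(\mathsf da_x+r)=d_1w_x+r_1+O(\delta\sqrt\mu),\qquad w_x=\partial_xa_1+O(\delta\sqrt\mu).$$
By Young's inequality, the right-hand side of \eqref{balance} is therefore at most
$$-cH_0\delta^{-1}|\partial_xa_1|^2+C\kappa^{-1}\big(\mu+\delta^{-1}r_1^2\big).$$
Next, $\mathsf h'(w)-\mathsf h'(a_1)=O(\delta/\kappa)$. So the pointwise bounds of Lemma~\ref{l:diss} give
$$\nabla\eta\cdot(\mathsf da_x+r)=d_1\partial_Y\mathsf h(a_1)+O(\delta^{5/2}),\qquad Y=Y_1 .$$
In the coordinates $(Y,t)$, an inequality $\eta_t+j_x\le S$ becomes
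$$\partial_t(\eta/Y_x)+\partial_Y(j+\eta Y_t/Y_x)\le S/Y_x.$$
By \eqref{Y} and Lemma~\ref{l:ent}, the new density is $\mathsf h(a_1)+O(\delta^2)$, and the new flux is
$$\nu_1\int_0^{a_1}s\mathsf h'(s)\de s-d_1\partial_Y\mathsf h(a_1)+O(\delta^{5/2}).$$
Rescaling gives \eqref{dec}.
\end{proof}

\section{One-sided estimates and control of the source}\label{s:one}

\subsection{An Oleinik estimate with source}

Let $B=2V_*+4$ and $\varphi(X)=\operatorname{sech}(\kappa X/4V_*)$.

\begin{lemma}\label{l:O}
Let $\delta^{1/2}\le\kappa\le1$. Consider a frame with $\vartheta\le\kappa/20$ in which the times $\tau\in[-\kappa^{-2},0]$ belong to $\Pi$. Set
$$\mathsf E=\re^{-1/2\kappa}+\delta^{1/2}+\int_{-\kappa^{-2}}^0\int_\R\varphi\varsigma\de X\de\tau,\qquad\mathcal Z=[-\kappa^{-1},\kappa^{-1}]\times[0,B].$$
Then, at $\tau=0$,
\begin{align}
\big|\{(X,s)\in\mathcal Z:V(X+s)-V(X)\ge6\kappa\}\big|&\le C\kappa^{-5}\mathsf E,\label{O1}\\
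\iint_{\mathcal Z}|V(X+s)-V(X)|\de X\de s&\le C(1+\kappa^{-5}\mathsf E).\label{O2}
\end{align}
\end{lemma}
\begin{proof}
Fix a level $|\zeta|\le V_*$. Choose smooth convex functions $H_\pm\ge0$ with $|H_\pm'|\le1$ and $H_\pm''\le C/\kappa$ as follows:
\begin{itemize}
\item $H_-=0$ on $[\zeta,\infty)$ and $H_-\ge\kappa$ on $(-\infty,\zeta-2\kappa]$;
\item $H_+=0$ on $(-\infty,\zeta+\kappa]$ and $H_+\ge\kappa$ on $[\zeta+3\kappa,\infty)$.
\end{itemize}
Normalize $Q_\pm$ to vanish where $H_\pm$ does. On $[-V_*,V_*]$ we then have
\begin{equation}\label{order}
Q_-\le\zeta H_-,\qquad Q_+\ge(\zeta+\kappa)H_+,\qquad|Q_-|\le V_*H_- .
\end{equation}
Let $\eta_\pm$ and $j_\pm$ be the densities and fluxes in \eqref{dec}. They are bounded. After adding $C\delta^{1/2}$ to $\rho_0$, we may assume $\eta_\pm\ge H_\pm(V)\ge0$. Define
$$I(\tau)=\iint_{X<X'}W\,\eta_-(X)\eta_+(X')\de X\de X',\qquad W=\varphi(X)\re^{X-X'} .$$
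By \eqref{dec} and integration by parts,
$$I'\le\iint_{X<X'}\big(W_X\,j_-(X)\eta_+(X')+W_{X'}\,\eta_-(X)j_+(X')\big)+\int\varphi\,(\eta_-j_+-j_-\eta_+)+\frac C\kappa\int\varphi\varsigma .$$
Dropping $\rho_0$ and $\rho_1$ on the right costs $C\delta^{1/2}\int\varphi\le C\delta^{1/2}/\kappa$. The diagonal integral then vanishes, because $H_-$ and $H_+$ have disjoint supports. For the same reason, integrating the viscous terms by parts produces no boundary terms.

We have $W_{X'}=-W$, $W_X=(1+\varphi'/\varphi)W$, $|\varphi'|\le\kappa\varphi/4V_*$ and $W_{XX}+W_{X'X'}\le5W$. By \eqref{order}, the double integral is at most
$$\Big(-\kappa+\frac\kappa4+5\vartheta\Big)\iint_{X<X'}W\,H_-(V(X))H_+(V(X')).$$
Therefore
$$I'\le-\frac\kappa2I+\frac C\kappa\Big(\delta^{1/2}+\int\varphi\varsigma\Big).$$
Since $I\le C/\kappa$, we obtain $I(0)\le C\kappa^{-2}\mathsf E$. So the set of $(X,s)\in\mathcal Z$ with $V(X)\le\zeta-2\kappa$ and $V(X+s)\ge\zeta+3\kappa$ has measure at most $C\kappa^{-4}\mathsf E$. Summing over $\zeta\in\kappa\mathbb Z\cap[-V_*,V_*]$ gives \eqref{O1}.

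By \eqref{O1}, the positive part of $V(X+s)-V(X)$ has integral at most $C+C\kappa^{-5}\mathsf E$ over $\mathcal Z$. The integral of $V(X+s)-V(X)$ itself telescopes in $X$ and is $O(1)$. This proves \eqref{O2}.
\end{proof}

\subsection{Non-concentration of the dissipation}

By \eqref{B1}, the integral of $\mu$ over a box of width $h$ is $O(\delta h)$. In view of \eqref{measure}, this only shows that the source is bounded. The next result makes it small.

\begin{proposition}\label{p:nonconc}
Let $1/\delta\le h\le\delta t_1$. In every frame of scale $h$, the integral of $\varsigma$ over the part of a unit square on which $3t_1\le t\le t_0$ is at most $C\delta^{1/16}$.
\end{proposition}
\begin{proof}
By symmetry we take $i=1$. Let $\cB=\cB_1(h)\cap\{3t_1\le t\le t_0\}$ and $\kappa=\delta^{1/16}$. By \eqref{B1}, \eqref{B2} and \eqref{measure}, it suffices to prove that
\begin{equation}\label{goal}
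\iint_{\cB}|\partial_xa_2|^2\le C\kappa\delta h .
\end{equation}
If $t_1\le\delta^{-5/2}$, this follows from $|a_x|\le C\delta^2$, since $\delta^4h^2/\delta\le\delta^4ht_1\le\delta^{3/2}h$. So let $t_1>\delta^{-5/2}$, and put
$$l=C_1\max\{\delta h,(\kappa\delta)^{-1}\}$$
with a large constant $C_1$. In $2$-frames of scale $l$ we have $\vartheta\le\kappa/20$. Moreover, $\kappa^{-2}l/\delta\le t_1/2$ for small $\delta$. So Lemma~\ref{l:O} applies to all such frames centered at times in $[3t_1-l/\delta,t_0]$.

\emph{Step 1: one frame.} Let $\varrho_0$ be smooth and nonincreasing, equal to $1$ on $(-\infty,V_*+1]$ and to $0$ on $[V_*+2,\infty)$. For each integer $|j|\le1/2\kappa$, let $\bar V_j$ be the mean of $V(\cdot,0)$ over $|X-j|\le V_*+2$. We use \eqref{dec} for
$$H=\tfrac12(V-\bar V_j)^2,\qquad Q(\bar V_j)=0,$$
taking the parameter $\kappa$ of Lemma~\ref{l:dec} equal to $1$. We test it with $\varrho=\varrho_0(|X-j|+V_*\tau)$ on $0\le\tau\le1$, stopping at $t_0$ if necessary. Since $|Q|\le V_*H$, we have $\varrho_\tau H+\varrho_XQ\le0$. Hence
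$$\vartheta\int_0^1\!\int_{|X-j|\le1}V_X^2\le C\int_{|X-j|\le V_*+2}|V(X,0)-\bar V_j|^2\de X+C(\vartheta+\delta^{1/2})+C\iint\varrho\varsigma .$$
Sum over $j$. By \eqref{O2}, the first terms add up to at most $C(1+\kappa^{-5}\mathsf E)$, and the second terms add up to $O(1)$. Thus
$$\vartheta\int_0^1\!\int_{|X|\le1/2\kappa}V_X^2\le C+C\kappa^{-5}\int_{-\kappa^{-2}}^1\int_\R\varphi\varsigma .$$
By \eqref{B2}, the term $r_2^2$ in $\varsigma$ contributes at most $C\kappa^{-8}\delta^{1/2}=C$ to the right-hand side. In the original variables we obtain
\begin{equation}\label{oneframe}
\iint_{\{|X|\le1/2\kappa,\ 0\le\tau\le1\}}|\partial_xa_2|^2\de x\de t\le C\delta^2l+C\kappa^{-5}\delta\iint_{\{-\kappa^{-2}\le\tau\le1\}}\varphi\mu\de x\de t .
\end{equation}

\emph{Step 2: covering.} By the analogue of \eqref{Y} for $Y_2$, any two points $P,P'\in\cB$ with times $t,t'$ satisfy
$$Y_2(P)-Y_2(P')=\big(c_1-c_2+O(\delta)\big)(t-t')+O(h).$$
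Choose points $P_1,\dots,P_J\in\cB$ whose $Y_2$-values form a maximal $l/2\kappa$-separated subset of $Y_2(\cB)$. Since $l\le C\kappa h/\delta$, we have $J\le C\kappa h/(\delta l)$. For each $j$, take the $2$-frame of scale $l$ in which $P_j$ has coordinates $(0,\frac12)$.

Each $P\in\cB$ has $|X|\le1/2\kappa$ in one of these frames. Its time then differs from that of $P_j$ by at most $C(h+l/\kappa)$, which is at most $l/2\delta$ for large $C_1$ and small $\delta$. So the sets on the left of \eqref{oneframe} cover $\cB$.

Now sum the weights $\varphi\mathbf 1_{\{-\kappa^{-2}\le\tau\le1\}}$ over the $J$ frames, and let $L=C\kappa^{-3}h/\delta$. By the separation of the $Y_2(P_j)$, the sum is bounded. It is supported in a time interval of length $L$, and it decays exponentially, on a scale at most $L$, away from a square of side $L$. By \eqref{B1}, its integral against $\mu$ is at most $C\delta^2L$. Summing \eqref{oneframe}, we find
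$$\iint_{\cB}|\partial_xa_2|^2\le CJ\delta^2l+C\kappa^{-5}\delta^3L\le C\kappa\delta h+C\delta^{3/2}h .$$
This is \eqref{goal}.
\end{proof}

\subsection{Descent to the viscous scale}

\begin{proposition}\label{p:descent}
There is $\epsilon_*>0$ with the following property. Let $\delta^{1/250}\le\epsilon\le\epsilon_*$, $\delta^2t_1\ge2\epsilon^{-4}$ and $t_0\ge4t_1$. Suppose that, at time $t_0$, the bound $|\nu_ia_i|\le\zeta_0\delta$ holds on at least three quarters of every $Y_i$-interval of length $h_0=\epsilon^2\delta t_1$. Then
$$\|\nu_ia_i(t_0)\|_\infty\le\big(\zeta_0+C\epsilon+C\delta^{1/250}\log(2+t_1)\big)\delta .$$
\end{proposition}
\begin{proof}
Let $h_j=2^{-j}h_0$, and let $J\ge1$ be the largest index with $\delta h_J\ge\epsilon^{-2}$. For $1\le j\le J$ set
$$\kappa_j=\max\Big\{\delta^{1/250},\Big(\frac{h_j}{\delta t_1}\Big)^{1/2},(\delta h_j)^{-1/2}\Big\}\le\epsilon,\qquad\zeta_j=\zeta_{j-1}+6\kappa_j .$$
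Then $\zeta_J\le\zeta_0+C\epsilon+C\delta^{1/250}\log(2+t_1)$.

Consider an $i$-frame of scale $h_j$ centered at time $t_0$. We have $\vartheta\le d_i\kappa_j^2\le\kappa_j/20$. The interval $\tau\in[-\kappa_j^{-2},0]$ lasts at most $t_1$ in the original time. So Lemma~\ref{l:O} and Proposition~\ref{p:nonconc} apply, and
$$\mathsf E\le\re^{-1/2\kappa_j}+C\kappa_j^{-3}\delta^{1/16}\le C\kappa_j^{12}.$$

Suppose that $V\le\zeta_{j-1}$ on three quarters of every interval of length $h_{j-1}$. In our frame this means that $V\le\zeta_{j-1}$ on a subset of $[-2,0]$ of measure at least $\frac32$. By \eqref{O1}, the set $\{X\in[0,1]:V>\zeta_j\}$ has measure at most $C\kappa_j^7\le\epsilon^4\le\frac14$. The center of the frame was arbitrary, so we can proceed by induction up to $j=J$.

At the last scale, $|V_X|\le C\delta h_J\le C\epsilon^{-2}$, and $V\le\zeta_J$ outside a set of measure $\epsilon^4$ in each unit interval. Hence $V\le\zeta_J+C\epsilon^2$ everywhere. The lower bound is proved in the same way, using the interval $[1,3]$ in place of $[-2,0]$.
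\end{proof}

\section{Nonlinear stability argument}\label{s:proof}

All three cases of Theorem~\ref{t:main} follow from one statement.

\begin{proposition}\label{p:control}
Fix $\beta\in(0,\frac12)$. The following holds for all sufficiently large $K$. Let $E_0>0$ and $T\in(0,\infty]$. Let $\delta\colon[0,\infty)\to(0,\infty)$ be nonincreasing, with $\jp t^\beta\delta(t)$ nondecreasing. Assume that, for all $t\in[0,T)$,
\begin{equation}\label{C}
\delta(E_0^{-2})\ge KE_0,\qquad\Omega\big(t\delta(t)\big)\le K+\frac{t\delta(t)^2}K,\qquad\delta(t)^{1/250}\log(2+t)\le\frac1K .
\end{equation}
Then $u$ exists on $[0,T)$ and $E(t)<\delta(t)$ there.
\end{proposition}
\begin{proof}
Suppose not. Then there is a sequence of counterexamples with $K\to\infty$; we suppress the index. By \eqref{C}, $\delta(0)\to0$ and $E_0\to0$. Let $t_0<T$ be the first time at which $E(t_0)=\delta(t_0)$. Lemma~\ref{l:short} and \eqref{C} give $t_0\ge c_0E_0^{-2}$. Since $\jp t\delta(t)^2$ is nondecreasing, it follows that $\jp{t_0}\delta(t_0)^2\ge c_0K^2$.

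Fix a large number $R$. All constants $C$ below are independent of $R$. Set
$$t_1=t_0/R,\qquad\delta=\delta(t_1),\qquad h=\delta t_1 .$$
Then \eqref{boot} holds, and
\begin{equation}\label{scales}
\delta\le R^\beta\delta(t_0),\qquad\delta h=\delta^2t_1\ge c_0K^2/2R\to\infty .
\end{equation}
Fix $i$, and take $i$-frames of scale $h$ with arbitrary centers. We shift $\tau$ so that $\tau=t/t_1$, and consider $\tau\in[3,R]$.

\paragraph*{The inviscid limit.} By \eqref{scales}, $\vartheta\to0$. By Proposition~\ref{p:nonconc}, $\varsigma\to0$ in $L^1$ on bounded subsets of $\R\times[3,R]$. Taking $H=\pm V$ in \eqref{dec}, we see that $\tau\mapsto\int V\varrho\de X$ is uniformly Lipschitz up to errors that tend to zero, for each test function $\varrho$. So, along a subsequence, $V(\cdot,\tau)$ converges weakly-$*$ for every $\tau\in[3,R]$ to a weakly continuous limit $V^\infty(\cdot,\tau)$.

Let $\tau>3$, and fix a small $\kappa$. We apply \eqref{O2} at time $\tau$ in frames of scale $h'=\kappa^2(\tau-3)h/R$. By Proposition~\ref{p:nonconc}, $\limsup\mathsf E\le\re^{-1/2\kappa}\le\kappa^5$. Let $\bar V$ be the average of $V$ over $[X,X+h'/h]$. Covering $[-L,L]$ by such frames, we obtain
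$$\limsup\int_{-L}^L|V-\bar V|(X,\tau)\de X\le C\kappa(1+L).$$
Hence the convergence is strong in $L^1_{\rm loc}$ for every $\tau\in(3,R]$, and the limit is continuous on $(3,R]$ with values in $L^1_{\rm loc}$. Passing to the limit in \eqref{dec}, we find that $V^\infty$ is a bounded entropy solution of $V_\tau+VV_X=0$ on $\R\times(3,R]$.

\paragraph*{Bound on the primitive.} For $s\le t_0$, apply \eqref{s0} and Lemma~\ref{l:smooth} on $[s/2,s]$, noting that $\delta(s/2)\le2\delta(s)$. This gives
$$\big\|\cF[u]-F(U_0)-A(U-U_0)\big\|_\infty(s)\le C\big(\delta(s)^2+\delta(s)\jp s^{-1/2}\big).$$
For $s\le t_1$ we have $\delta(s)\le\delta\jp{t_1}^\beta\jp s^{-\beta}$. Since $\beta<\frac12$, the integral of the right-hand side over $[0,3t_1]$ is at most $C(\delta^2t_1+\delta\sqrt{t_1})\le C\delta h$.

Multiply the second equation in \eqref{exact} by the $i$-th row of $\mathsf T(0)$, and integrate it along an interval $I$ moving with speed $c_i$. At $t=0$ we have $|\int_I(U-U_0)|\le\Omega(|I|)+C$. Also $\int_Ia=\mathsf T(0)\int_I(U-U_0)+O(\delta)$. Hence
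$$\Big|\int_Ia_i(x,3t_1)\de x\Big|\le C\big(\Omega(|I|)+1+\delta h\big).$$
Let $|I|\le Lh$ with $L$ fixed. By subadditivity, \eqref{C} and \eqref{scales},
$$\frac{\Omega(|I|)}{\delta h}\le(L+1)\Big(\frac K{\delta h}+\frac1K\Big)\to0 .$$
In view of \eqref{Y}, the primitive of $V^\infty(\cdot,3)$ therefore has oscillation at most $C$ on $\R$.

\paragraph*{Decay of the limit.} We use two classical consequences of the Lax--Oleinik formula for bounded entropy solutions of Burgers' equation \cite{Lax,Daf}. The oscillation of the primitive does not increase in time, and $V_X(\cdot,\tau)\le1/(\tau-\tau')$ for a solution defined from time $\tau'$ on. The primitive of $V^\infty$ is Lipschitz up to $\tau=3$, so we may let $\tau'\downarrow3$.

If $|V^\infty(\cdot,R)|$ takes the value $\zeta$, then the one-sided bound produces an adjacent interval on which the primitive changes by at least $\zeta^2(R-3)/2$. Thus
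$$\|V^\infty(\cdot,R)\|_\infty\le C_2R^{-1/2},$$
with $C_2$ independent of $R$ and of the centers.

\paragraph*{Conclusion.} Put $\epsilon=R^{-1/2}$. The centers were arbitrary and the convergence at $\tau=R$ is strong. So, for $K$ large, the hypothesis of Proposition~\ref{p:descent} holds with $\zeta_0=(C_2+1)\epsilon$ for $i=1,2$. Together with the last condition in \eqref{C}, this gives $\|a(t_0)\|_\infty\le C(R^{-1/2}+K^{-1})\delta$. By \eqref{Ea}, Lemma~\ref{l:smooth} and \eqref{scales},
$$\delta(t_0)=E(t_0)\le C\big(R^{-1/2}+K^{-1}+\delta\big)R^\beta\delta(t_0).$$
Letting $K\to\infty$, we get $1\le CR^{\beta-1/2}$. This is false for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We apply Proposition~\ref{p:control} with $\delta=K'\Delta$. We take $\beta=\frac{1-\alpha}{2-\alpha}$ in case (iii) and $\beta=\frac14$ otherwise. We choose first $K\ge M$ large, then $K'\ge K$ large, and then $\varepsilon$ small. For small $E_0$ the monotonicity conditions hold and $\Delta(E_0^{-2})=E_0$. This gives the first condition in \eqref{C}.

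We turn to the second condition, and write $L=t\delta(t)$. Wherever $\Delta(t)=E_0$, it follows from \eqref{Omega}, because $\Omega(L)\le C+CL\delta(t)/K'$. At the remaining times, $t$ is large. In case (ii) we then have $L\ge\sqrt{2+t}$, so
$$\Omega(L)\le M+2^NML\delta(t)/K'.$$
In case (iii) we have $L\ge1$, so
$$\Omega(L)\le2ML^\alpha=\frac{2M\,L\delta(t)}{t^{1-\alpha}\delta(t)^{2-\alpha}}\le\frac{4M\,L\delta(t)}{K'}.$$
Both bounds suffice for large $K'$.

For the third condition, the supremum of $\Delta(t)^{1/250}\log(2+t)$ over $[0,T)$ is at most
$$2E_0^{1/250-1/300},\qquad E_0^{1/250-1/N},\qquad CE_0^{1/500}$$
in cases (i), (ii), (iii), respectively. Each of these tends to zero with $E_0$.

Hence $E(t)<K'\Delta(t)$ on $[0,T)$. With \eqref{crude} this gives \eqref{main1}. Lemma~\ref{l:smooth}, applied on $[t/2,t]$, gives \eqref{main2}.
\end{proof}

\section{Discussion and outlook}\label{s:disc}

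\subsection{Arbitrary bounded perturbations for all times}\label{s:gap}

The only obstruction to $T=\infty$ in case (i) is the term $\delta^{1/250}\log(2+t_1)$ in Proposition~\ref{p:descent}. It arises because we bound the errors on each dyadic scale separately. The inviscid theory \cite{GL,BCM} suggests that the errors should be summable over the scales. Proving this seems to require control of how the strength of a shock varies along the shock, which our entropy estimates do not provide.

\subsection{Other dissipative systems}

The original equation enters the nonlinear argument through Lemma~\ref{l:slave}. An analogue of that lemma for quasilinear or partially parabolic systems would extend the theorem to the Saint-Venant roll waves of \cite{JZN}. It would have to deal with a loss of derivatives, and we have not attempted it.

Two structural assumptions are used in an essential way. Genuine nonlinearity drives Lemma~\ref{l:O}. It fails for mass-conserving reaction-diffusion systems without advection, where one characteristic speed is constant. The restriction to one conservation law provides the entropies of Lemma~\ref{l:ent}, which a Whitham system of three or more equations generally lacks. Both cases remain open.

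\begin{thebibliography}{99}
\small
\bibitem{AdR} J.~Alexopoulos and B.~de~Rijk. Nonlinear dynamics of reaction-diffusion wave trains under large and fully nonlocalized modulations. arXiv:2508.08637, 2025.
\bibitem{AMT} F.~Ancona, E.~Marconi, and L.~Talamini. Liouville type theorem and kinetic formulation for $2\times2$ systems of conservation laws. arXiv:2502.12840, 2025.
\bibitem{BJNRZ} B.~Barker, M.~A. Johnson, P.~Noble, L.~M. Rodrigues, and K.~Zumbrun. Nonlinear modulational stability of periodic traveling-wave solutions of the generalized Kuramoto--Sivashinsky equation. \emph{Phys. D}, 258:11--46, 2013.
\bibitem{BB} S.~Bianchini and A.~Bressan. Vanishing viscosity solutions of nonlinear hyperbolic systems. \emph{Ann. of Math.}, 161:223--342, 2005.
\bibitem{BCM} S.~Bianchini, R.~M. Colombo, and F.~Monti. $2\times2$ systems of conservation laws with $L^\infty$ data. \emph{J. Differential Equations}, 249:3466--3488, 2010.
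\bibitem{Daf} C.~M. Dafermos. \emph{Hyperbolic Conservation Laws in Continuum Physics}. Springer, fourth edition, 2016.
\bibitem{dR} B.~de~Rijk. Nonlinear stability and asymptotic behavior of periodic wave trains in reaction-diffusion systems against $C_{\rm ub}$-perturbations. \emph{Arch. Ration. Mech. Anal.}, 248:36, 2024.
\bibitem{DM} R.~J. DiPerna and A.~Majda. The validity of nonlinear geometric optics for weak solutions of conservation laws. \emph{Comm. Math. Phys.}, 98:313--347, 1985.
\bibitem{DSSS} A.~Doelman, B.~Sandstede, A.~Scheel, and G.~Schneider. The dynamics of modulated wave trains. \emph{Mem. Amer. Math. Soc.}, 199(934), 2009.
\bibitem{Eid} S.~D. Eidelman. \emph{Parabolic Systems}. North-Holland, 1969.
\bibitem{FST} U.~Frisch, Z.~S. She, and O.~Thual. Viscoelastic behaviour of cellular solutions to the Kuramoto--Sivashinsky model. \emph{J. Fluid Mech.}, 168:221--240, 1986.
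\bibitem{GL} J.~Glimm and P.~D. Lax. Decay of solutions of systems of nonlinear hyperbolic conservation laws. \emph{Mem. Amer. Math. Soc.}, 101, 1970.
\bibitem{GP} F.~Golse and B.~Perthame. Optimal regularizing effect for scalar conservation laws. \emph{Rev. Mat. Iberoam.}, 29:1477--1504, 2013.
\bibitem{HJ} B.~Haspot and A.~Jana. Oleinik estimate for a class of Temple systems via vanishing viscosity limit. arXiv:2611.34833, 2026.
\bibitem{HdRS} B.~Hilder, B.~de~Rijk, and G.~Schneider. Nonlinear stability of periodic roll solutions in the real Ginzburg--Landau equation against $C_{\rm ub}^m$-perturbations. \emph{Comm. Math. Phys.}, 400:277--314, 2023.
\bibitem{JNRZ} M.~A. Johnson, P.~Noble, L.~M. Rodrigues, and K.~Zumbrun. Behavior of periodic solutions of viscous conservation laws under localized and nonlocalized perturbations. \emph{Invent. Math.}, 197:115--213, 2014.
\bibitem{JZN} M.~A. Johnson, K.~Zumbrun, and P.~Noble. Nonlinear stability of viscous roll waves. \emph{SIAM J. Math. Anal.}, 43:577--611, 2011.
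\bibitem{Lax} P.~D. Lax. Hyperbolic systems of conservation laws II. \emph{Comm. Pure Appl. Math.}, 10:537--566, 1957.
\bibitem{PT} B.~Perthame and A.~E. Tzavaras. Kinetic formulation for systems of two conservation laws and elastodynamics. \emph{Arch. Ration. Mech. Anal.}, 155:1--48, 2000.
\bibitem{RW} L.~M. Rodrigues and A.~Wheeler. Nonlinear stability of two-dimensional periodic waves in parabolic systems with conservation laws. arXiv:2508.04023, 2025.
\bibitem{Sch} G.~Schneider. Diffusive stability of spatial periodic solutions of the Swift--Hohenberg equation. \emph{Comm. Math. Phys.}, 178:679--702, 1996.
\bibitem{Ser} D.~Serre. Spectral stability of periodic solutions of viscous conservation laws: large wavelength analysis. \emph{Comm. Partial Differential Equations}, 30:259--282, 2005.
\bibitem{Tal} L.~Talamini. Strong time regularity and decay of $L^\infty$ solutions to $2\times2$ systems of conservation laws. arXiv:2507.18427, 2025.
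\end{thebibliography}
\end{document}
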